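\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\M}{{\cal M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sodd}{\sum_{CP=-1}}

\title{\large\bf MODEL INDEPENDENT RELATIONS FOR THE\\
LIGHT QUARK EFFECTIVE LAGRANGIAN}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The low-energy parameters predicted by constituent quark models are
constrained without a model, assuming the large $N_c$ limit and standard
Regge behaviour. It is shown that $L_{10}$ is negative, so that the $S$
parameter is positive, and that
$-L_{10}(2L_9+L_{10}-4L_2)\ge (N_c/96\pi^2)^2$ for any meson spectrum.
The constituent quark loop gives equality. The method is then extended to all
spacelike momenta. This yields two-sided bounds on the integrands of the
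$\pi^+-\pi^0$ mass difference and of the $B_K$ parameter in the chiral limit.
\end{abstract}

\section{Introduction}

Chiral Perturbation Theory (CHPT) describes the strong interaction at low
energies in terms of couplings $L_i$ which symmetry does not fix \cite{GL}.
Nonleptonic matrix elements require more, since they are integrals of Green
functions over all momenta. Neither problem has been solved in QCD, even for a
large number of colours $N_c$.

The traditional answer is a model. The simplest one is a single loop of
constituent quarks \cite{ERT}. It gives
\be
\label{loop}
4L_2=L_9=-2L_{10}=\kappa\ ,\qquad \kappa\equiv\frac{N_c}{48\pi^2}\ .
\ee
The extended Nambu-Jona-Lasinio (ENJL) model adds meson dominance and leads to
several relations between the parameters \cite{BBR}. These relations, and the
use of the model for the $\pi^+-\pi^0$ mass difference and for $B_K$, are the
subject of Bijnens' paper \cite{Bijnens}. Later work on $B_K$ replaced the
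quarks by a few resonances \cite{PR,BGP}. In none of these calculations is
the effect of the omitted states bounded.

The second approach keeps all states and asks only for inequalities. For pion
scattering it goes back to \cite{PT} and was made systematic at large $N_c$
in \cite{AR1}. Vector sources were added in \cite{AR2,MPS}, where the anomaly
was bounded by higher order couplings. The ${\cal O}(p^4)$ Compton coupling
$L_9+L_{10}$ has a sum rule of indefinite sign and could not be bounded.
Albert and Rastelli \cite{AR2} suggested that more general or off-shell sources
might cure this, and that is the route taken here. An upper bound on $L_9$
follows if perturbative QCD is imposed at a finite scale \cite{AKR}.

The closest earlier result is due to Cheung et al.\ \cite{Cheung}. They applied
the Cauchy-Schwarz inequality to once-subtracted dispersion relations for
four-, five- and six-pion amplitudes at large $N_c$. In the present notation
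their Eq.~(23) reads
\be
\label{cheung}
4L_2\ge\kappa\ .
\ee

To my knowledge no such result exists for $L_{10}$, not even for its sign.
In technicolour theories this sign decides whether the $S$ parameter \cite{PeT}
is positive. Ref.~\cite{Agashe} gives a plausibility argument for $S>0$ and a
proof in a class of holographic models. A lower bound was conjectured in
\cite{Sannino}.

Section 2 contains the main result, Eq.~(\ref{main}). It fixes the sign of
$L_{10}$ and bounds it on both sides, with no reference to any meson mass.
Section 3 goes to all orders in the momentum. Sections 4 and 5 apply this to
the two nonleptonic quantities.

\section{Relations between the Low Energy Parameters}

\subsection{Assumptions}

The quarks are massless and we work at leading order in $1/N_c$. Every
Goldstone boson is called a pion, and $F\approx87$~MeV is its decay constant.
External fields couple as $\overline q\gamma^\mu(l_\mu P_L+r_\mu P_R)q$.
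A source of type $J=L,R,V,A$ is a plane wave $\epsilon_\mu T$ with
$(l,r)=(1,0),(0,1),(1,1),(-1,1)$, where $T$ is a flavour matrix.

Amplitudes are sums of single flavour traces $\la\ldots\ra$. The coefficient of
$\la T_1T_2T_3T_4\ra$ is called $\M(1234)$. Legs 1 and 2 are incoming, and
$s=(k_1+k_2)^2$, $t=(k_1-k_4)^2$, $u=(k_1-k_3)^2$. Likewise $\Gamma_n(12)$ is
the ordered amplitude for $1+2$ to form a meson of the multiplet $n$.
There are two assumptions.
\begin{enumerate}
\item The usual large $N_c$ picture holds \cite{largeN}. Chiral symmetry is
spontaneously broken and the pions are the only massless states. The only
singularities of $\M$ at fixed external masses are poles in $s$ and $t$.
Those in $s$ are
\be
\label{res}
\frac{R_n}{M_n^2-s}\ ,\qquad R_n=\sum_{\rm spin}\Gamma_n(43)^*\,\Gamma_n(12)\ .
\ee
\item Helicity amplitudes grow more slowly than $s$ at fixed $t\le0$ and at
$u=0$, so that they obey once-subtracted dispersion relations.
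\end{enumerate}
The second assumption expresses that the $\rho$ intercept is below one. It is
the one made in \cite{AR1,AR2,MPS}, applied here to axial sources as well.
When two sources are adjacent in the trace we use it only at $t=0$ with
transverse polarizations, where the fixed pole of current algebra does not
contribute. Nothing is assumed about the number, masses or spins of the mesons.

\subsection{Sum rules}

Take all legs lightlike and $t\to0$. Then $k_4=k_1$ points along $+z$ and
$k_3=k_2$ along $-z$. Both sources have the same circular polarization vector
$\epsilon$ in the $xy$ plane, with the helicity chosen such that
\be
\label{hel}
\varepsilon^{\mu\nu\rho\sigma}\epsilon_\mu\epsilon^*_\nu k_{1\rho}k_{2\sigma}
=-is/2\ .
\ee
The ordering $J\pi\pi J$ is forward Compton scattering and has
$R_n=|\Gamma_n(J\pi)|^2$. The ordering $J\pi J\pi$ is backward Compton
scattering. Its residue contains $\Gamma_n(\pi J)$ with the pion along $+z$.

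These two vertices are related by $CP$, which reverses the flavour ordering
and the three-momenta and preserves the spin. The pion is $CP$ odd, while the
spatial components of both the vector and the axial current are even. Hence
$\Gamma_n(\pi J)=-\eta_n\Gamma_n(J\pi)$, where $\eta_n$ is the $CP$ of the
neutral members of the multiplet. The $s$-channel pion pole is absent since
$\epsilon\cdot k_2=0$. With a prime for the derivative at $s=0$, the dispersion
relation gives $\M'=\sum_nR_n/M_n^4$. Thus
\be
\label{disp}
F^2\M'(J\pi\pi J)=\sum_n|z_n^J|^2\ ,\quad
F^2\M'(J\pi J\pi)=-\sum_n\eta_n|z_n^J|^2\ ,\quad
z^J_n\equiv\frac{F\,\Gamma_n(J\pi)}{M_n^2}\ .
\ee

The left-hand sides follow from tree-level CHPT. We put $U=e^{i\phi}$ and
$\phi=\sqrt2\,\Phi/F$, with $\Phi$ canonically normalized, and
$D_\mu U=\partial_\mu U-il_\mu U+iUr_\mu$. At large $N_c$, where $2L_1=L_2$,
the Lagrangian of \cite{GL} is
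\begin{align}
{\cal L}={}&\frac{F^2}{4}\la D_\mu UD^\mu U^\dagger\ra
+L_2\la D_\mu UD_\nu U^\dagger D^\mu UD^\nu U^\dagger\ra
+(L_3+2L_2)\la(D_\mu UD^\mu U^\dagger)^2\ra\nonumber\\
&-iL_9\la l^{\mu\nu}D_\mu UD_\nu U^\dagger+r^{\mu\nu}D_\mu U^\dagger D_\nu U\ra
+L_{10}\la l^{\mu\nu}Ur_{\mu\nu}U^\dagger\ra+{\cal L}_{\rm WZW}\ .
\end{align}
For $r=0$ the part of the Wess-Zumino-Witten term \cite{WZW} quadratic in $l$ is
\be
\kappa\,\varepsilon^{\mu\nu\rho\sigma}\Big\la
(\partial_\mu l_\nu\,l_\rho+l_\mu\partial_\nu l_\rho)\theta_\sigma
+\frac i2\,l_\mu\theta_\nu l_\rho\theta_\sigma\Big\ra\ ,
\ee
where $\theta_\mu=i\partial_\mu U\,U^\dagger=-\partial_\mu\phi
-\frac i2[\phi,\partial_\mu\phi]+\ldots$ The opposite convention for its overall
sign amounts to the opposite helicity in (\ref{hel}).

The ${\cal O}(p^2)$ Lagrangian does not contribute to the slopes. Its contact
terms are constant. The $t$-channel pion pole of $J\pi J\pi$ has a numerator
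proportional to the squared transverse momentum $-t(1+t/s)$, so it also leaves
a constant at $t\to0$. Terms of ${\cal O}(p^6)$ start at $s^2$.

At ${\cal O}(p^4)$, $\epsilon$ is orthogonal to all momenta. The two source
indices must then be contracted with each other or with
$\varepsilon^{\mu\nu\rho\sigma}$. For $l=r=v$ the surviving terms are
\be
-2L_9\la\partial^\mu v^\nu[\partial_\mu\phi,[v_\nu,\phi]]\ra
+2L_{10}\la\phi\,\partial^\mu v^\nu\phi\,\partial_\mu v_\nu
-\phi^2\partial^\mu v^\nu\partial_\mu v_\nu\ra\ .
\ee
For $r=0$, where $iD_\mu U\,U^\dagger=l_\mu+\theta_\mu$, they are
\begin{align}
&2L_2\la l_\mu\partial_\nu\phi\,l^\mu\partial^\nu\phi\ra
+2(L_3+2L_2)\la l_\mu l^\mu\partial_\nu\phi\,\partial^\nu\phi\ra
-\frac{L_9}{2}\la\partial^\mu l^\nu[[\phi,\partial_\mu\phi],l_\nu]\ra\nonumber\\
&+\frac{i\kappa}{2}\,\varepsilon^{\mu\nu\rho\sigma}
\la l_\mu\partial_\nu\phi\,l_\rho\partial_\sigma\phi
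-(\partial_\mu l_\nu\,l_\rho+l_\mu\partial_\nu l_\rho)[\phi,\partial_\sigma\phi]\ra\ .
\end{align}
Derivatives on legs $1,2,3,4$ become $-ik_1,-ik_2,ik_2,ik_1$, and the two pions
give a factor $2/F^2$. With $\epsilon\cdot\epsilon^*=-1$ and (\ref{hel}) we find
\begin{align}
F^2\M'(V\pi\pi V)&=4L_9\ , & F^2\M'(V\pi V\pi)&=-4L_9-4L_{10}\ ,\nonumber\\
F^2\M'(L\pi\pi L)&=2L_9-2\kappa\ , & F^2\M'(L\pi L\pi)&=-4L_2+\kappa\ ,
\label{slopes}\\
F^2\M'(R\pi\pi R)&=2L_9+2\kappa\ , & F^2\M'(R\pi R\pi)&=-4L_2-\kappa\ .\nonumber
\end{align}
The last line follows from the second by parity, which replaces $l$, $\phi$,
$\kappa$ by $r$, $-\phi$, $-\kappa$.

The left column gives forward sum rules of the classic current algebra type.
The first is that of Cabibbo and Radicati \cite{CR}. The first entry on the
right gives the indefinite sum rule of \cite{AR2,MPS}.

\subsection{The inequality}

Half the sum of the two columns projects (\ref{disp}) on the $CP$-odd mesons:
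\be
\label{sr1}
\sodd|z_n^V|^2=-2L_{10}\ ,\qquad
\sodd|z_n^{R,L}|^2=L_9-2L_2\pm\frac\kappa2\ .
\ee
In the ENJL model $L_{10}$ is a difference of a vector and an axial-vector
term \cite{Bijnens}. Here $-L_{10}$ is a sum of squares, over the
$b_1,\pi_2,\ldots$ multiplets. Since $z^V=z^R+z^L$ and $z^A=z^R-z^L$, we also have
\be
\label{sr2}
\sodd|z_n^A|^2=4L_9+2L_{10}-8L_2\ ,\qquad
{\rm Re}\sodd z_n^{V*}z_n^A=\kappa\ .
\ee
The anomaly thus prevents either norm from vanishing. The Cauchy-Schwarz
inequality now gives the main result,
\be
\label{main}
\boxed{\ L_{10}<0\ ,\qquad
-L_{10}\,(2L_9+L_{10}-4L_2)\ \ge\ \left(\frac{N_c}{96\pi^2}\right)^2\ .}
\ee

Let $y_2=4L_2/\kappa$, $y_9=L_9/\kappa$ and $y_{10}=-2L_{10}/\kappa$ be the
couplings in units of their quark loop values. Then (\ref{main}) reads
\be
\label{yform}
y_{10}>0\ ,\qquad y_{10}+\frac1{y_{10}}+2y_2\le4y_9\ .
\ee
In a large $N_c$ technicolour theory $S=-16\pi L_{10}=y_{10}N_c/(6\pi)$ per
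doublet. So $S$ is positive and exceeds its one-loop value divided by
$4y_9-2y_2$.

If the published bound (\ref{cheung}), $y_2\ge1$, is added, then $L_9$ alone
confines the other two couplings:
\be
\label{window}
1\le y_2\le2y_9-1\ ,\qquad
\big(\sqrt{y_9}-\sqrt{y_9-1}\big)^2\le y_{10}\le
\big(\sqrt{y_9}+\sqrt{y_9-1}\big)^2\ .
\ee
Both intervals close on the quark loop at $y_9=1$. The pion charge radius gives
$L_9=6.9\times10^{-3}$, or $y_9=1.09$. Taking this as the large $N_c$ value,
\be
1.58\le10^3L_2\le1.87\ ,\qquad 1.75\le-10^3L_{10}\le5.72\ .
\ee
This accounts for much of the success of quark models with these couplings.
Any theory satisfying the assumptions, with the same anomaly and charge radius,
must give similar numbers.

\subsection{Comparison with quark models and data}

The values (\ref{loop}) give equality in (\ref{main}). They are realized by
quarks of mass $m$ in a linear sigma model, to first order in the quark loop.
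The mesons are then replaced by a $q\overline q$ continuum, and the sum rules
can be checked without using the chiral Lagrangian. Up to a phase,
\be
\Gamma(V\pi)=\frac{\sqrt2\,m}{F}\,
\frac{\overline u(k)\,\slashed\epsilon\,\slashed k_2\gamma_5\,v(k')}{2k_2\cdot k'}\ .
\ee
For circular polarization
$\slashed\epsilon\,\slashed k_2\gamma_5=\pm\slashed\epsilon\,\slashed k_2$, so
$z^A=\pm z^V$, with the sign set by the helicity. The $CP$-odd states are the
spin singlets, projected out by $\overline u\gamma_5v/\sqrt{2s}$. With $\beta$
the quark velocity and $c$ the cosine of its angle,
\be
\sodd|z^V|^2=\frac{N_c}{16\pi^2}\int_0^1\beta^2d\beta\int_{-1}^1\frac{dc}2\,
\frac{\beta^2(1-c^2)}{(1-\beta c)^2}=\frac{N_c}{48\pi^2}\ .
\ee
This agrees with (\ref{sr1}) and (\ref{sr2}) at the values (\ref{loop}).
It also shows that the constant in (\ref{main}) cannot be raised by positivity
and Regge behaviour alone.

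Table \ref{table1} tests the ENJL fits. The two fits with a constraint on the
vector coupling $G_V$ violate (\ref{main}), so they cannot be the low-energy
limit of a theory satisfying our assumptions. The free fit lies on the boundary
within the rounding of its entries. The measured couplings satisfy the bound,
although they contain $1/N_c$ corrections which it does not cover.

\begin{table}[htb]
\caption{The smallest $L_9$ allowed by (\ref{main}) for given $L_2$ and
$L_{10}$, compared with the actual $L_9$. All entries are in units of $10^{-3}$.}
\label{table1}
\begin{center}
\begin{tabular}{l|cc|cc}
 & $L_2$ & $L_{10}$ & $L_9^{\rm min}$ & $L_9$\\
\hline
quark loop & 1.58 & $-3.17$ & 6.33 & 6.33\\
ENJL, $G_V=0$ \cite{Bijnens} & 1.6 & $-2.6$ & 6.43 & 5.2\\
ENJL, $G_V=G_S/4$ \cite{Bijnens} & 1.5 & $-3.9$ & 6.24 & 5.7\\
ENJL, $G_V$ free \cite{Bijnens} & 1.6 & $-5.5$ & 6.86 & 6.7\\
\hline
data quoted in \cite{Bijnens} & 1.2 & $-5.5$ & 6.06 & 6.9\\
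${\cal O}(p^4)$ fit quoted in \cite{BGP} & 1.59 & $-5.5$ & 6.84 & 6.9
\end{tabular}
\end{center}
\end{table}

The first term of the sum rule for $L_{10}$ is also measured. The charge factor
in $b_1^+\to\pi^+\gamma$ is $1/3$, so this multiplet contributes
$27F^2\Gamma_{\pi\gamma}/(\alpha M_{b_1}^3)$ to $-L_{10}$. The width
$\Gamma_{\pi\gamma}=230\pm60$~keV \cite{b1} gives $(3.5\pm0.9)\times10^{-3}$,
about two thirds of the total.

\section{Relations to All Orders in $Q^2$}

\subsection{The amplitude as an overlap}

Now let the sources be spacelike. Pion momenta are $p_1$ (in) and $p_2$ (out),
and the sources carry $q_1=q+p_2$ (in) and $q_2=q+p_1$ (out). We choose
\be
\label{line}
q^2=-Q^2\ ,\qquad q\cdot p_1=q\cdot p_2=0\ ,\qquad \sigma=2p_1\cdot p_2\ .
\ee
Then $q_1^2=q_2^2=t=-Q^2$ are fixed and $s=\sigma-Q^2$. The poles, now including
the pion, lie at $\sigma_n=M_n^2+Q^2$, and all are reached with real momenta.

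As polarization vectors we take $p_2$ for the incoming source and $p_1$ for the
outgoing one. Note that
\be
\label{pol}
p_2=Q(\epsilon_L-\epsilon_T)\ ,\quad
\epsilon_L=\frac1Q\Big(q_1+\frac{2Q^2}\sigma p_1\Big)\ ,\quad
\epsilon_T=\frac1Q\Big(q+\frac{2Q^2}\sigma p_1\Big)\ ,
\ee
where $\epsilon_{L,T}$ are the unit longitudinal and transverse polarizations
in the centre of mass frame. The same holds for $p_1$ and the outgoing source.
So $\M(J\pi J\pi)$ is a fixed combination of helicity amplitudes, and
assumption 2 applies. The tensor amplitude is regular at $p_1=p_2=0$, because
$Q^2>0$ and there is no pole in $u$. Hence $\M$ vanishes at $\sigma=0$.

Define vectors in the spin space of the meson $n$ by
\be
\psi_n=\Gamma_n\big(J(q_1)\,\pi(p_1)\big)/\sigma_n\ ,\qquad
\psi_n'=-\Gamma_n\big(\pi(p_2)\,J(q_2)\big)/\sigma_n\ .
\ee
They have equal norms by $CP$ and Lorentz invariance. By (\ref{res}) the
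dispersion relation subtracted at $\sigma=0$ is
\be
\label{overlap}
\M(J\pi J\pi)=-\sum_n\psi_n'^\dagger\psi_n\,\frac{\sigma_n\,\sigma}{\sigma_n-\sigma}\ .
\ee

The norms are fixed by the Adler sum rule \cite{Adler}, which we use from here
on. For a null vector $a$ orthogonal to the momentum of the current, and at any
fixed $Q^2$, it states that
\be
\sum_n\frac{|\la n|a\cdot J|\pi(p)\ra|^2-|\la n|a\cdot J^\dagger|\pi(p)\ra|^2}
{(2a\cdot p)^2}
\ee
equals the expectation value of the commutator of the two charges.
Take a $u\overline d$ pion and a current that turns $u$ into $s$. The commutator
gives 1 for $J=V$ and $1/2$ for $J=L$. The second term is absent at leading
order in $1/N_c$, since $J^\dagger$ produces exotic flavour. With $a=p_2$ we
obtain
\be
\label{adler}
\sum_n\|\psi_n^V\|^2=1\ ,\qquad \sum_n\|\psi_n^L\|^2=\frac12\ .
\ee
The vector vertex of the pion is a flavour commutator. Its components are
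therefore $\psi_\pi^V=\psi_\pi'^V=F_\pi(Q^2)$, the electromagnetic form factor,
and half of this for $J=L$.

\subsection{The two-point function}

Let $G(Q^2)$ be $Q^2$ times the difference of the vector and axial-vector
two-point functions, with the pion pole included and normalized to $G(0)=1$.
For constant $U$, chiral symmetry fixes the term of the effective action
bilinear in $l$ and $r$ to be
\be
-\frac{F^2}2\,G(Q^2)\,P^{\mu\nu}\la l_\mu Ur_\nu U^\dagger\ra\ ,\qquad
P^{\mu\nu}=g^{\mu\nu}-\frac{q^\mu q^\nu}{q^2}\ .
\ee
The $ll$ and $rr$ terms do not depend on a constant $U$. The piece
$\phi r_\nu\phi$ of $Ur_\nu U^\dagger$ gives the soft pion theorem
$\M(V\pi V\pi)=-G\sigma+{\cal O}(\sigma^2)$. Comparison with (\ref{overlap})
shows that
\be
G(Q^2)=\sum_n\psi_n'^{V\dagger}\psi_n^V\ .
\ee
So $G$ is the scalar product of two unit vectors, and
$1\pm G=\frac12\sum_n\|\psi^V_n\pm\psi_n'^V\|^2$. Keeping only the pion term
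on the right gives, for every $Q^2>0$,
\be
\label{Gbound}
2F_\pi(Q^2)^2-1\ \le\ G(Q^2)\ \le\ 1\ .
\ee
Since $G=1+4L_{10}Q^2/F^2+\ldots$, this extends the sign of $L_{10}$ to all
orders in the momentum. The tree-level linear sigma model has $G=F_\pi=1$ and
attains both sides.

\section{The Electromagnetic Pion Mass Difference}

In the chiral limit the mass difference is \cite{Das}
\be
\Delta m_\pi^2=m_{\pi^+}^2-m_{\pi^0}^2=\frac{3\alpha}{4\pi}\int_0^\infty dQ^2\,G(Q^2)\ .
\ee
In the $1/N_c$ method the region above a scale $\mu$ is taken from the operator
product expansion. Earlier results for the long-distance (LD) region include
the following.
\begin{enumerate}
\item The pion alone gives $G=1$ \cite{BBG}.
\item Resonances or the ENJL model give a falling function that depends on the
model \cite{Das,BBG,Bijnens}.
\item Witten proved $G(Q^2)\ge0$ in vector-like gauge theories \cite{Witten}.
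\end{enumerate}
Eq.~(\ref{Gbound}) is an upper counterpart of Witten's inequality. It also
improves his lower bound wherever $F_\pi^2>1/2$. Together they give
\be
\Delta m_\pi^2\big|_{\rm LD}\le\frac{3\alpha}{4\pi}\mu^2\ ,\qquad
\Delta m_\pi^2\ge\frac{3\alpha}{4\pi}\int_0^\infty dQ^2\,
\max\big(0,2F_\pi^2-1\big)\ .
\ee
The pion approximation is thus an upper bound for every $\mu$ and every
spectrum. The lower bound is numerically weak. For a $\rho$ pole form factor
the integral is $(3-2\sqrt2)M_\rho^2$, which yields one seventh of the measured
difference.

\section{The $B_K$ Parameter}

Let $L^\mu=\overline s\gamma^\mu P_Ld$. In the chiral limit, and to second order
in the momenta, $B_K$ is defined by
\be
\la\overline K^0(p_2)|L^\mu L_\mu|K^0(p_1)\ra=\frac43B_KF^2\,p_1\cdot p_2\ .
\ee
Factorization gives $3/4$. The next order in $1/N_c$ adds
$-i\int d^4q\,T^\mu{}_\mu/(2\pi)^4$, cut off at a Euclidean momentum $\mu$
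\cite{BBG2,Bijnens}. Here $T^{\mu\nu}$ is the amplitude with two currents of
momenta $q+p_2$ and $q+p_1$, now for arbitrary $q$. It is the sum of the two
orderings of type $L\pi L\pi$. The integrand is known from CHPT at small $Q^2$
and from the operator product expansion at large $Q^2$. In between it has been
taken from models \cite{Bijnens,PR,BGP}. We derive an exact representation.

Three properties restrict the form of $T^{\mu\nu}$.
\begin{enumerate}
\item It is transverse, since the two currents are conserved and commute.
\item It vanishes when either kaon is soft. The axial charge of that kaon acts
on $L^\mu$ as minus the vector charge. The latter annihilates the vacuum and
also the other kaon, which carries the same flavour matrix.
\item It is symmetric in the two currents and under $p_1\leftrightarrow-p_2$.
\end{enumerate}
The leading term is therefore bilinear and symmetric in $p_1,p_2$. The only
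such transverse tensor containing $\varepsilon^{\mu\nu\rho\sigma}$ is odd under
exchange of the currents. With $\hat p_i^\mu=P^{\mu\nu}p_{i\nu}$ there remains
\be
\label{tensor}
T^{\mu\nu}=-\frac2{Q^2}\Big[w_1(\hat p_1^\mu\hat p_2^\nu+\hat p_2^\mu\hat p_1^\nu)
+P^{\mu\nu}\Big(w_2\,p_1\cdot p_2+w_3\,\frac{p_1\cdot q\;p_2\cdot q}{q^2}\Big)\Big]\ ,
\ee
where the $w_i$ depend on $Q^2$. The trace and the angular average give
\be
\label{BK}
B_K(\mu)=\frac34\Big(1-\frac3{16\pi^2F^2}\int_0^{\mu^2}dQ^2\,W\Big)\ ,\qquad
W=w_1+2w_2+\frac12w_3\ .
\ee
Lowest order CHPT has $w_1=1$ and $w_2=w_3=0$, in agreement with \cite{PR,BGP}.

We introduce the Bjorken variable and the Adler weight of each multiplet,
\be
x_n=\frac{Q^2}{M_n^2+Q^2}\ ,\qquad r_n=2\|\psi_n^L\|^2\ ,\qquad\sum_nr_n=1\ .
\ee
In the kinematics (\ref{line}), Eq.~(\ref{tensor}) gives
$p_{2\mu}p_{1\nu}T^{\mu\nu}=-(w_1+w_2)\sigma^2/(2Q^2)$. Let $o_n$ be the real
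part of $\psi_n'^\dagger\psi_n$ summed over the two orderings, so that
$|o_n|\le r_n$. The orders $\sigma$ and $\sigma^2$ of (\ref{overlap}) give
\be
\label{o}
\sum_no_n=0\ ,\qquad w_1+w_2=2\sum_nx_no_n\ .
\ee

The other combination comes from forward scattering, $p_1=p_2=p$, with
longitudinal polarization. This amplitude $T_L$ is even in $\omega=s+Q^2$, and by
(\ref{tensor}) it starts as $-(w_1-\frac12w_3)\omega^2/Q^4$. Write the real part
of its $R_n$ as $-\sigma_n^2e_n/Q^2$. By (\ref{pol}) the longitudinal vertex,
multiplied by $Q/\sigma_n$, is the helicity zero component of $\psi_n$.
Hence $|e_n|\le r_n$. The poles at $\omega=\pm\sigma_n$ give
$T_L=2\omega^2\sum_nR_n/\sigma_n^3+{\cal O}(\omega^4)$, that is
\be
w_1-\frac12w_3=2\sum_nx_ne_n\ .
\ee
Now $W=2(w_1+w_2)-(w_1-\frac12w_3)$. The pion has $x=1$ and $o=e=r=F_\pi^2/2$.
Therefore
\be
\label{W}
W(Q^2)=F_\pi(Q^2)^2+2\sum_{n\ne\pi}x_n\,(2o_n-e_n)\ .
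\ee
The sum includes all spins and converges absolutely. All multiplets heavier
than $M$ together contribute at most $6Q^2/(M^2+Q^2)$ times their share of the
Adler sum rule.

To bound the whole sum we use $|o_n|,|e_n|\le r_n$ in the form
\be
-\tfrac32(r_n-o_n)\ \le\ 2o_n-r_n\ \le\ 2o_n-e_n\ \le\ 2o_n+r_n\ \le\
\tfrac32(r_n+o_n)\ .
\ee
Both $r_n-o_n$ and $r_n+o_n$ are non-negative. By (\ref{o}) their sums over the
massive states are $1$ and $1-F_\pi^2$. If $M_1$ is the lightest massive meson,
then for every $Q^2>0$
\be
\label{Wbound}
F_\pi^2-\frac{3Q^2}{M_1^2+Q^2}\ \le\ W\ \le\
F_\pi^2+\frac{3Q^2}{M_1^2+Q^2}\,(1-F_\pi^2)\ .
\ee
As an illustration take $M_1=775$~MeV and a pole form factor of that mass.
In the cut-off scheme of (\ref{BK}) this gives
\be
0.59\le B_K(0.3~{\rm GeV})\le0.64\ ,\qquad
0.33\le B_K(0.5~{\rm GeV})\le0.65\ .
\ee

Section 2 also bounds the initial fall of $W$. The known slope is
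\cite{PR,BGP}
\be
W'(0)=-\frac4{F^2}(2L_1+5L_2+L_3+L_9)\ .
\ee
Positivity of forward $\pi^0\pi^0$ scattering gives $L_3+3L_2\ge0$ \cite{PT,AR1},
and (\ref{yform}) gives $L_9\ge2L_2+\kappa/2$. With (\ref{cheung}) in the last
step,
\be
2L_1+5L_2+L_3+L_9\ \ge\ 5L_2+\frac\kappa2\ \ge\ \frac{7N_c}{192\pi^2}\ .
\ee
This is $11.1\times10^{-3}$ for $N_c=3$. The two sets of input used in \cite{BGP}
have $8.1\times10^{-3}$ and $12.7\times10^{-3}$. Only the second is compatible
with the large $N_c$ bound.

\section{Conclusions}

At large $N_c$, with standard Regge behaviour, $L_{10}$ is negative and $L_2$,
$L_9$ and $L_{10}$ obey the parameter-free relation (\ref{main}). The
constituent quark loop is an extremal case of it. The integrands of
$\Delta m_\pi^2$ and $B_K$ obey (\ref{Gbound}) and (\ref{Wbound}) at all momenta,
with every meson included.

The Regge behaviour has been assumed and not derived from QCD. Quark masses and
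higher orders in $1/N_c$ are not included. It has not been shown that boundary
points of (\ref{main}) other than the quark loop can be realized. Finally, the
band for $B_K$ is too wide near 1~GeV to be matched to short distances, so it
constrains models of the integrand but gives no new value for the physical
$\hat B_K$.

\end{document}
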